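\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\wsum}{\sideset{}{'}\sum}

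\title{Vanishing tori and height bounds in the G-functions method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a one-parameter family of smooth projective varieties of odd dimension over a number field, with a semistable degeneration and symplectic generic special Mumford-Tate group. Papas bounded the heights of its fibers with large algebras of Hodge endomorphisms by a power of their degree. We give a short proof of his theorem, which also covers more fibers and gives an explicit exponent.

The relations among values of G-functions at finite places come from the observation that a $p$-adic vanishing torus can be moved off any algebraic cycle. No $p$-adic Hodge theory is needed.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The Pila-Zannier approach to the Zilber-Pink conjecture for a curve requires a bound for the heights of its atypical points that is polynomial in their degree. Andr\'e \cite[Ch.~X]{And89} obtained such bounds for degenerating families of abelian varieties by means of G-functions. The main theorem of \cite{Pap22}, Theorem 1.3 there, extends them to geometric variations of Hodge structure of any odd weight. Our purpose is to give a simpler proof of that theorem.

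\subsection{Our main results}

\textbf{Our setting:} Let $K\subset\C$ be a number field, $S'$ a smooth geometrically irreducible curve over $K$, $s_0\in S'(K)$, and $S=S'\setminus\{s_0\}$. Let $f':X'\to S'$ be a projective $K$-morphism, with $X'$ smooth, whose restriction $f:X\to S$ is smooth of odd relative dimension $n$. The fiber $Y$ over $s_0$ is assumed to be a reduced divisor with simple normal crossings.

Put $\V=R^nf^{an}_*\Q$ and $\mu=\rank\V$. Let $N$ be the logarithm of the unipotent local monodromy at $s_0$. The lowest step of the monodromy weight filtration is the image $W_0$ of $N^n$, and we put $h=\dim W_0$. Throughout the paper we assume that
\begin{enumerate}
\item the generic special Mumford-Tate group of $\V$ is $\Sp_\mu$, and
\item $h\geq2$.
\end{enumerate}
This group fixes the cup product pairing, so it is the symplectic group of that pairing, and the polarization is a multiple of the cup product.

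For $s\in S(\C)$ write $\V_s=V_1^{m_1}\oplus\cdots\oplus V_r^{m_r}$, where the $V_i$ are simple, pairwise non-isomorphic Hodge structures. Let $D_s$ and $D_i$ be the algebras of Hodge endomorphisms of $\V_s$ and $V_i$, and let $F_i$ be the center of $D_i$. We fix a Weil height $\hgt$ on $S'$.

\begin{definition}\label{def:sigma}
Let $\Sigma$ be the set of $s\in S(\Qb)$ such that, for some $i$, either
\begin{enumerate}
\item[(a)] $h>\dim_\Q V_i/[F_i:\Q]$, or
\item[(b)] $D_i$ is of type IV, that is, $F_i$ is a CM field, and $h\geq\dim_\Q V_i/[F_i:\Q]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Assume that the Hodge conjecture holds for the Hodge endomorphisms of the fibers of $f$. Then there is a constant $C>0$ such that
\[\hgt(s)\leq C\,[K(s):K]^{3\mu}\qquad\text{for all }s\in\Sigma.\]
\end{theorem}

This contains \cite[Theorem 1.3]{Pap22}, in which the exponent is not specified and the points satisfy a further numerical condition that is used at finite places. We deduce it from the following unconditional statement.

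\begin{theorem}\label{thm:cycles}
There is a constant $C>0$ with the following property. Let $s\in S(\Qb)$, and let $\alpha\in D_s$ be induced by an algebraic cycle on $X_s\times X_s$. Assume that $\alpha$ is not a scalar and, if $h=2$, that $\alpha$ is not self-adjoint for the cup product. Then $\hgt(s)\leq C\,[K(s):K]^{3\mu}$.
\end{theorem}

\begin{remark}
For $n=1$ all Hodge endomorphisms are algebraic. If $h\geq3$, Theorem \ref{thm:cycles} then applies to every fiber whose Jacobian has an endomorphism outside $\Z$. The passage from height bounds to statements of Zilber-Pink type is carried out in \cite{Pap22}, and we do not revisit it.
\end{remark}

\subsection{A brief summary of related results}

Andr\'e worked with points that cannot be close to the degeneration at a finite place. Daw and Orr constructed relations at finite places from rigid uniformization, first for elliptic curves \cite{DO22} and then for totally degenerate abelian varieties \cite{DO23}, where one non-scalar endomorphism suffices. For general families, Urbanik \cite{Urb23} interpreted the $p$-adic values of the G-functions through $p$-adic vanishing tori, pro-\'etale cohomology and the comparison isomorphism over $B_{dR}$. He used this to bound the heights of fibers with a CM summand. The proof in \cite{Pap22} builds on Urbanik's theorem. It constructs determinantal relations according to the Albert types of the $D_i$, and checks that they are non-trivial by computing in polynomial ideals. It then applies the Andr\'e-Bombieri Hasse principle on an auxiliary cover of $S'$.

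The present proof differs in three ways.
\begin{enumerate}
\item All of the $p$-adic Hodge theory is replaced by Proposition \ref{prop:finite}, which comes down to the fact that an exact form has no constant term. The tori are those of \cite{Urb23}. The new step, which we have not seen elsewhere, is to choose their radii so that they miss the cycle.
\item One bilinear expression gives the relations at all places and for all types of algebras. Its non-triviality takes a few lines of linear algebra.
\item We bound directly the part of the height carried by the places where one given relation holds. We therefore need neither the Hasse principle, nor products of relations, nor a cover of $S'$.
\end{enumerate}

The other ideas are known. The description of the G-functions as diagonals is from \cite[Ch.~IX, \S4]{And89}. The use of monodromy to find the trivial relations, and the elimination of $2\pi i$ at infinite places, follow \cite[Ch.~X]{And89} and \cite{Pap22}. Lemma \ref{lem:field} is the argument of \cite{Sil92} and \cite{Pap22}. Proposition \ref{prop:onerelation} is an inequality of the kind introduced by Bombieri \cite{Bom81}. We prove it by Gel'fond's method, in the manner of D\`ebes \cite{Deb86} and Andr\'e \cite[Ch.~VII]{And89}; see \cite{Orr26} for corrected and explicit versions of the latter. The division of the places into classes, each with its own relations, also appears in \cite{Pap26}, through an interpolated form of the Hasse principle.

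\subsection{Organization of the paper}

Part \ref{part:background} states the classical Diophantine tools that we use and constructs the G-functions. Part \ref{part:trivial} determines their functional relations. Part \ref{part:relations} constructs the relations among their values, first at infinite and then at finite places. Part \ref{part:height} proves the two theorems.

\part{Background material}\label{part:background}

\section{A short review of G-functions}

\textbf{Notation:} For a place $v$ of a number field $L$, the absolute value $|\cdot|_v$ extends the usual one on $\Q$, and $\C_v$ is a completed algebraic closure of $L_v$. We put $\epsilon_v=2$ if $v$ is infinite and $\epsilon_v=1$ otherwise. A primed sum over places carries the weights $[L_v:\Q_v]/[L:\Q]$. For a tuple $a$ we write $|a|_v$ for the maximum of the absolute values of its entries, and $\hgt(a)=\sum'_v\log^+|a|_v$. A constant attached to a place of $K$ is also attached to all places above it.

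\medskip
A power series over $K$, in one or several variables, is \textbf{globally bounded} if it converges near the origin at every place and has $v$-integral coefficients for almost all $v$. By Eisenstein's theorem, the Taylor expansion of a regular function in \'etale coordinates at a $K$-point of a smooth variety is globally bounded. A globally bounded series in one variable that satisfies a linear differential equation over $K(x)$ is a G-function.

\begin{theorem}[Siegel's lemma, {\cite[Corollary 2.9.9]{BG06}}]\label{thm:siegel}
Consider $a$ homogeneous linear equations over $L$ in $b>a$ unknowns, whose coefficients form a tuple of height at most $\eta$. They have a non-zero solution $p\in L^b$ with
\[\wsum_v\log|p|_v\leq\frac{a}{b-a}(\eta+\log b)+c(L),\]
where $c(L)$ depends only on $L$.
\end{theorem}

\begin{theorem}\label{thm:classical}
Let $z={}^t(z_1,\ldots,z_r)\in K[[x]]^r$ have globally bounded entries that are linearly independent over $\Qb(x)$. Suppose that $z'=\Gamma z$ with $\Gamma\in M_r(K(x))$. Choose $q\in\cO_K[x]\setminus\{0\}$ with $q\Gamma\in M_r(\cO_K[x])$, and define $\Gamma_j\in M_r(K[x])$ by $q^jz^{(j)}/j!=\Gamma_jz$. Then there is a constant $c$ such that the following hold for all $M\geq1$.
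\begin{enumerate}
\item[(a)] \textup{(Shidlovskii; \cite[Ch.~3]{Shi89}, \cite{BB85})} If $p_1,\ldots,p_r\in\Qb[x]$ have degree less than $M$ and are not all zero, then $\sum p_iz_i$ vanishes at $0$ to order at most $rM+c$.
\item[(b)] \textup{(Chudnovsky; \cite{CC85}, \cite[Ch.~VIII]{DGS94})} There is a positive integer $d_M\leq c^M$ such that $d_M\Gamma_j\in M_r(\cO_K[x])$ for all $j\leq M$.
\end{enumerate}
\end{theorem}

We also note the recursion $(j+1)\Gamma_{j+1}=q\Gamma_j'-jq'\Gamma_j+q\Gamma_j\Gamma$. It shows that the entries of $\Gamma_j$ have degree $O(j)$, and that their coefficients are at most $\exp(O(j))$ at each infinite place.

\section{The main setting}\label{sec:setting}

To prove the theorems we may replace $K$ by a finite extension and remove finitely many points from $S$. So we assume that $S'$ is affine, that $x:S'\to\mathbb{A}^1$ is \'etale and vanishes only at $s_0$, and that $H^n_{DR}(X/S)$ has a basis $\omega={}^t(\omega_1,\ldots,\omega_\mu)$ that is symplectic for the cup product.

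By Riemann-Roch there is a non-constant $\varphi\in K(S)$ whose only pole on the complete curve is $s_0$. Let $\ell$ be its degree. After scaling $\varphi$ and shrinking $S'$, we have
\[1/\varphi=x^\ell w,\qquad w\in\cO(S'),\quad w(s_0)=1.\]
We identify functions on $S'$ with their expansions in $x$ at $s_0$.

\subsection{The G-functions}

Call a point of $Y$ a \textbf{corner} if it lies on $n+1$ geometric components of $Y$. There are finitely many corners, and we assume that they and the components are defined over $K$. Each corner $Q$ has an affine neighborhood $U_Q\subset X'$ with \'etale coordinates $x_0,\ldots,x_n$ that vanish at $Q$ and satisfy $x=x_0\cdots x_n$. Indeed, one takes local equations of the components and absorbs a unit into $x_0$.

On the affine scheme $U_Q\setminus Y$, relative de Rham cohomology is computed by global forms. So the restriction of $\omega_j$ is represented by a form
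\[g_{j,Q}\,\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n},\qquad g_{j,Q}\in\cO(U_Q)[1/x].\]
We multiply all the $\omega_j$ by one power of $x$, so that $g_{j,Q}\in\cO(U_Q)$ for all $j$ and $Q$. The matrix of the cup product is then a scalar multiple of the standard symplectic matrix $J$.

Let $y_Q\in K[[x]]^\mu$ be the column whose $j$-th entry is the diagonal of $g_{j,Q}$. This means that its coefficient of $x^a$ is the coefficient of $(x_0\cdots x_n)^a$ in the expansion of $g_{j,Q}$ at $Q$. The entries of $y_Q$ are globally bounded, because the $g_{j,Q}$ are.

\subsection{Places of proximity}

Apply Eisenstein's theorem to finite sets of generators of $\cO(S')$ and of the $\cO(U_Q)$. We get radii $r_v\in(0,1]$, almost all equal to $1$, such that the expansions of all elements of these rings converge on the open polydisc of radius $r_v$ over $\C_v$. Put $\rho_v=r_v^{n+1}$ and $\Delta_v=\{|x|_v<\rho_v\}$. After decreasing finitely many of the $r_v$, we have
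\begin{equation}\label{eq:bounds}
|w-1|_v<1/\epsilon_v\quad\text{and}\quad|y_Q|_v\leq c_v\quad\text{on }\Delta_v,
\end{equation}
with constants $c_v\geq1$ that are almost all equal to $1$. Evaluating the expansions defines an analytic section $\sigma_v:\Delta_v\to S'(\C_v)$ of $x$.

\begin{definition}
Let $L/K$ be finite, $s\in S(L)$ and $\xi=x(s)$. We say that $s$ is \textbf{close to $s_0$ at a place $v$} of $L$ if $s\in\sigma_v(\Delta_v)$. In that case we put $\lambda_v(s)=\log(\rho_v/|\xi|_v)>0$. Otherwise we put $\lambda_v(s)=0$.
\end{definition}

The next lemma is a form of Weil's decomposition theorem.

\begin{lemma}\label{lem:weil}
We have $\hgt(\varphi(s))\leq\ell\sum'_v\lambda_v(s)+O(1)$, uniformly in $s$ and $L$.
\end{lemma}

\begin{proof}
It suffices to show that $\log^+|\varphi(s)|_v\leq\ell\lambda_v(s)+\log(\epsilon_v\rho_v^{-\ell})$ for every $v$. We may assume that $|\varphi(s)|_v>\epsilon_v\rho_v^{-\ell}$. By \eqref{eq:bounds} and Rouch\'e's theorem, or the Newton polygon if $v$ is finite, the equation $x^\ell w(x)=1/\varphi(s)$ has $\ell$ roots in $\Delta_v$, counted with multiplicity. Since $\varphi$ has degree $\ell$, their images under $\sigma_v$ exhaust the fiber of $\varphi$ through $s$. So $s$ is close to $s_0$ at $v$, and \eqref{eq:bounds} gives $|\varphi(s)|_v\leq\epsilon_v|\xi|_v^{-\ell}$.
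\end{proof}

\subsection{Values of the G-functions as constant terms}\label{sec:constant}

Suppose that $s$ is close to $s_0$ at $v$, and let $Q$ be a corner. Substitute $x_0=\xi/(x_1\cdots x_n)$ in the expansions at $Q$. This turns each element of $\cO(U_Q)$ into a Laurent series in $x_1,\ldots,x_n$ that converges on the region
\begin{equation}\label{eq:region}
|x_1|_v,\ldots,|x_n|_v<r_v,\qquad|x_1\cdots x_n|_v>|\xi|_v/r_v.
\end{equation}
The region is non-empty because $|\xi|_v<r_v^{n+1}$. A function $b\in\cO(S')$ is sent to the constant $b(\sigma_v(\xi))=b(s)$. The substitution is therefore a ring homomorphism on $\cO(U_Q\cap X_s)$. By the definition of the diagonal,
\begin{equation}\label{eq:constant}
\text{the constant term of }g_{j,Q}\text{ is the }j\text{-th entry of }y_Q(\xi).
\end{equation}

Now let $v$ be infinite. The expansions map the torus $|x_0|_v=\cdots=|x_n|_v$ in \eqref{eq:region} to $X_s(\C_v)$, where it defines a vanishing cycle $\gamma_Q\in H_n(X_s(\C_v),\Q)$. By \eqref{eq:constant} and Cauchy's formula,
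\begin{equation}\label{eq:period}
y_Q(\xi)=(2\pi i)^{-n}\int_{\gamma_Q}\omega.
\end{equation}
The same formula holds at every non-zero point of $\Delta_v$, and $\gamma_Q$ is a flat family of cycles. Hence $y_Q'=Ay_Q$, where $A\in M_\mu(\cO(S))$ is the matrix of the Gauss-Manin connection, defined by $\nabla_{d/dx}\,\omega=A\omega$.

\part{Determining the trivial relations}\label{part:trivial}

In this part we use the given embedding $K\subset\C$, and $z\in S(\C)$ is a point sufficiently near $s_0$.

\section{The action of the local monodromy}

\begin{lemma}\label{lem:tori}
The cycles $\gamma_Q$ span a totally isotropic subspace of $H_n(X_z,\Q)$ of dimension at least $h$.
\end{lemma}

\begin{proof}
Tori at distinct corners are disjoint, and the intersection form is alternating. So the span is totally isotropic.

For the dimension we follow the usual proof of the monodromy theorem. The spectral sequence of nearby cycles $H^p(Y,R^q\psi\Q)\Rightarrow H^{p+q}(X_z,\Q)$ is equivariant for the local monodromy $T$. At a point on exactly $l+1$ components of $Y$, the Milnor fiber is given by $x_0\cdots x_l=\varepsilon$ and is homotopy equivalent to $(S^1)^l$. Its monodromy, a full rotation of $x_0$, is the identity. So $T$ acts trivially on the sheaves $R^q\psi\Q$. The filtration $H^n(X_z,\Q)=\Lambda^0\supset\cdots\supset\Lambda^{n+1}=0$ given by the spectral sequence therefore satisfies $(T-1)\Lambda^p\subset\Lambda^{p+1}$. In particular $N^n=(T-1)^n$ kills $\Lambda^1$, so $h\leq\codim\Lambda^1$.

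The subspace $\Lambda^1$ is the kernel of the restriction map to $H^0(Y,R^n\psi\Q)$. The sheaf $R^n\psi\Q$ is supported at the corners, where the Milnor fiber retracts onto the torus $\gamma_Q$. Thus $\Lambda^1$ is the annihilator of the $\gamma_Q$, and the lemma follows.
\end{proof}

\section{Trivial relations}

Put $k=\min\{h,3\}$. By Lemma \ref{lem:tori} we may fix $k$ corners whose cycles $\gamma_1,\ldots,\gamma_k$ are linearly independent; note that $\mu\geq2k\geq4$. Let $y_1,\ldots,y_k$ be the corresponding columns, and let $G=(y_1,\ldots,y_k)$.

Call a $k$-tuple $\bu=(u_1,\ldots,u_k)$ of vectors in $\C^\mu$ a \textbf{frame} if the $u_j$ are linearly independent and pairwise orthogonal for $J$. By Witt's theorem, the frames form one orbit of the connected group $\Sp_\mu(\C)$. Their Zariski closure $\cF$ is thus a geometrically irreducible cone defined over $\Q$. Let $I\subset\Q[\bu]$ be its ideal.

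\begin{prop}\label{prop:trivial}
The elements of $I$ vanish at $G$. If $E_1,\ldots,E_m\in\Q[\bu]$ are linearly independent modulo $I$, then the series $E_1(G),\ldots,E_m(G)$ are linearly independent over $\C(S)$.
\end{prop}

\begin{proof}
The map $\gamma\mapsto(2\pi i)^{-n}\int_\gamma\omega$ identifies $H_n(X_z,\C)$ with $\C^\mu$, and the intersection form with a non-zero multiple of $J$. So $G(x(z))$ is a frame by \eqref{eq:period}. This proves the first assertion.

The connected algebraic monodromy group of a polarizable variation of integral Hodge structure is normal in the derived group of the generic Mumford-Tate group \cite[Theorem 1]{And92}. Here that derived group is the almost simple group $\Sp_\mu$. The monodromy is infinite because $N\neq0$, so it is Zariski dense in $\Sp_\mu$.

Suppose that $\sum b_jE_j(G)=0$ with $b_j\in\C(S)$, and continue this identity analytically along loops based at $z$. We find that the polynomial $\sum b_j(z)E_j$ vanishes on the monodromy orbit of the frame $G(x(z))$. By density it vanishes on $\cF$. Hence all the $b_j(z)$ are zero. This holds for all $z$ near $s_0$, so all the $b_j$ are zero.
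\end{proof}

\part{Constructing non-trivial relations}\label{part:relations}

In this part $s$ and $\alpha$ are as in Theorem \ref{thm:cycles}, and $\xi=x(s)$.

\section{Some algebraic preliminaries}

Let $Z$ be a cycle of codimension $n$ on $X_s\times X_s$, with rational coefficients, that induces $\alpha$. By specialization we may take $Z$ to be defined over $\Qb$. Write the $(n,n)$ K\"unneth component of its de Rham class as
\[\sum_{j,j'}B_{jj'}\,\omega_j\otimes\omega_{j'},\qquad B=B_Z\in M_\mu(\Qb).\]
As a bilinear form on homology, this component is a non-zero multiple of $\langle\alpha\,\cdot,\cdot\rangle$, where $\langle\,,\rangle$ is the intersection form and $\alpha$ acts through Poincar\'e duality. Our hypotheses therefore say that
\begin{equation}\label{eq:hyp}
B\text{ is not a multiple of }J,\text{ and if }k=2\text{ then }B\text{ is not skew-symmetric.}
\end{equation}

\begin{lemma}\label{lem:field}
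The entries of $B$ lie in an extension $L$ of $K(s)$ of degree at most $3^{\mu^4}$.
\end{lemma}

\begin{proof}
The matrices $B_{Z'}$ of all cycles $Z'$ over $\Qb$ form a $\Q$-vector space that embeds in $\End_\Q(\V_s)$. Its dimension $r$ is thus at most $\mu^2$. The group $\gal(\Qb/K(s))$ acts on it entrywise, since $\tau(B_{Z'})=B_{\tau Z'}$, and it acts through a finite quotient. By Minkowski's lemma, a finite subgroup of $\GL_r(\Q)$ embeds in $\GL_r(\Z/3\Z)$. We take for $L$ the fixed field of the kernel of the action.
\end{proof}

We fix this field $L$. Our relations will be the quadratic forms
\[R_a(\bu)={}^tu_1B\,(a_1u_{k-1}+a_2u_k)\in L[\bu],\qquad a=(a_1,a_2)\in\Q^2\setminus\{0\}.\]

\begin{lemma}\label{lem:nontrivial}
No $R_a$ vanishes identically on $\cF$.
\end{lemma}

\begin{proof}
Suppose that $R_a$ vanishes on $\cF$. If $k=2$ and $a_2=0$, then ${}^tuBu=0$ for all $u$, contrary to \eqref{eq:hyp}.

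In all other cases, Witt's theorem shows that $(u_1,a_1u_{k-1}+a_2u_k)$ runs through all linearly independent orthogonal pairs as $\bu$ runs through the frames. Since $\mu\geq4$, it follows that for each $u\neq0$ the linear form ${}^tuB$ vanishes on the kernel of ${}^tuJ$. So every non-zero row vector is an eigenvector of $BJ^{-1}$. Then $BJ^{-1}$ is a scalar, again contrary to \eqref{eq:hyp}.
\end{proof}

\section{Non-trivial relations at infinite places}

\begin{prop}\label{prop:infinite}
Let $v$ be an infinite place of $L$ at which $s$ is close to $s_0$. Then $R_a(G(\xi))=0$ in $\C_v$ for some $a\in\Q^2\setminus\{0\}$.
\end{prop}

\begin{proof}
Extend $L\to\C_v$ to $\Qb$. The de Rham class $[Z]$ of the resulting complex cycle is $(2\pi i)^n$ times a rational class. By \eqref{eq:period},
\[{}^ty_1(\xi)B\,y_j(\xi)=\pm(2\pi i)^{-2n}\int_{\gamma_1\times\gamma_j}[Z]\ \in\ (2\pi i)^{-n}\Q.\]
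The two numbers obtained for $j=k-1$ and $j=k$ are therefore linearly dependent over $\Q$.
\end{proof}

\section{Non-trivial relations at finite places}

\begin{prop}\label{prop:finite}
Let $v$ be a finite place of $L$ at which $s$ is close to $s_0$. Then
\[{}^ty_Q(\xi)B\,y_{Q'}(\xi)=0\quad\text{in }\C_v\]
for all corners $Q$ and $Q'$, distinct or not. In particular $R_a(G(\xi))=0$ for every $a$.
\end{prop}

\begin{proof}
Extend $L\to\C_v$ to $\Qb$, and consider the affine variety $U=(U_Q\cap X_s)\times(U_{Q'}\cap X_s)$ over $\Qb$. The coordinates $x_1,\ldots,x_n$ on the two factors give an \'etale map $t=(t_1,\ldots,t_{2n}):U\to\mathbb{G}_m^{2n}$. Put $\partial_l=t_l\,\partial/\partial t_l$.

\textbf{Step 1: An exact form.} An affine variety of dimension $n$ has no de Rham cohomology above degree $n$. So only the $(n,n)$ K\"unneth component of $[Z]$ survives on $U$, where it is represented by
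\[g\,\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_{2n}}{t_{2n}},\qquad g=\sum_{j,j'}B_{jj'}\,g_{j,Q}\otimes g_{j',Q'}.\]
The support of $Z$ has dimension $n<2n$, so there is a non-zero polynomial $\Psi\in\Qb[t_1,\ldots,t_{2n}]$ that vanishes on its intersection with $U$. The class of a cycle vanishes away from its support. Hence our form is exact on the affine open set $\{\Psi\neq0\}\subset U$, that is,
\begin{equation}\label{eq:exact}
g=\partial_1\phi_1+\cdots+\partial_{2n}\phi_{2n}\qquad\text{with }\phi_l\in\cO(U)[1/\Psi].
\end{equation}

\textbf{Step 2: A torus that misses the cycle.} For a polyradius $\tau\in\mathbb{R}_{>0}^{2n}$, let $\mathcal{R}_\tau$ be the Banach algebra of Laurent series $\sum_{\beta\in\Z^{2n}}b_\beta t^\beta$ over $\C_v$ with $|b_\beta|_v\tau^\beta\to0$. Its norm is $\max_\beta|b_\beta|_v\tau^\beta$. Apply \S\ref{sec:constant} to both factors of $U$. For all $\tau$ in a non-empty open set we obtain a homomorphism of $\Qb[t_1,\ldots,t_{2n}]$-algebras
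\[\iota:\cO(U)\to\mathcal{R}_\tau.\]
The two factors involve disjoint sets of variables. So, by \eqref{eq:constant}, the constant term of $\iota(g)$ is ${}^ty_Q(\xi)B\,y_{Q'}(\xi)$.

Two distinct terms of $\Psi$ have the same norm only when $\log\tau$ lies on a certain hyperplane. Choose $\tau$ in our open set so that $\log\tau$ avoids these finitely many hyperplanes. One term of $\Psi$ is then larger than all the others, so $\Psi=bt^\beta(1-\eta)$ with $b\neq0$ and $\|\eta\|<1$. Thus $\Psi$ is a unit of $\mathcal{R}_\tau$, and $\iota$ extends to $\cO(U)[1/\Psi]$.

The derivations $\iota\circ\partial_l$ and $\partial_l\circ\iota$ agree on the \'etale coordinates $t_1,\ldots,t_{2n}$, so they are equal. Now \eqref{eq:exact} gives $\iota(g)=\sum_l\partial_l\,\iota(\phi_l)$. Since $\partial_lt^\beta=\beta_lt^\beta$, the right-hand side has constant term zero.
\end{proof}

\part{The height bound}\label{part:height}

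\section{The places where one relation holds}

Put $\kappa=k\mu\leq3\mu$. For $s\in S(\Qb)$ put $\xi=x(s)$ and $H=1+\hgt(\xi)$. From now on, the constants implied by $\ll$ and $O(\cdot)$ depend only on the family and on the choices made in Parts \ref{part:background} and \ref{part:trivial}. We use the standard comparison of heights on a curve: $\hgt(s)\ll H$, $\hgt(b(s))\ll H$ for each fixed $b\in\cO(S)$, and $H\ll1+\hgt(\varphi(s))$.

\begin{prop}\label{prop:onerelation}
The following holds for all but finitely many $s\in S(\Qb)$. Let $L$ be a number field containing $K(s)$, and let $R\in L[\bu]$ be a quadratic form that does not vanish identically on $\cF$. Let $\cP$ be the set of places of $L$ at which $s$ is close to $s_0$ and $R(G(\xi))=0$. Then
\[\wsum_{v\in\cP}\lambda_v(s)\ll H^{1-1/\kappa}.\]
\end{prop}

\begin{proof}
We use two integer parameters $\delta\geq2$ and $M\geq1$. The notation $o(M)$ refers to the limit $M\to\infty$ with $s$, $L$, $R$ and $\delta$ fixed. The coefficients of $R$ will affect only such terms.

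\textbf{Step 1: Taylor expansions at $s$.} Differentiating $G'=AG$ gives matrices $A_j\in M_\mu(\cO(S))$ with $G^{(j)}/j!=A_jG$. Put $\Phi(t)=\sum_{j\geq0}A_j(s)t^j$. At each place where $s$ is close to $s_0$, the Taylor expansion of $G$ at $\xi$ is
\begin{equation}\label{eq:taylor}
G(\xi+t)=\Phi(t)\,G(\xi).
\end{equation}

Fix a basis $b_1=1,b_2,\ldots,b_e\in\cO(S')$ of $K(S)$ over $K(x)$. It is also a basis of $\C(S)$ over $\C(x)$. No non-zero linear form in $u_1$ vanishes on $\cF$, so the entries of $y_1$ are linearly independent over $\C(S)$ by Proposition \ref{prop:trivial}. Theorem \ref{thm:classical} therefore applies to the $e\mu$ products of a $b_l$ and an entry of $y_1$. With its notation, comparing coefficients shows that each entry of $q(x)^jA_j$ has the form $\sum_lb_l\,p_l(x)$, where the $p_l$ are entries of $\Gamma_j$.

Discard the finitely many $s$ with $q(\xi)=0$. Theorem \ref{thm:classical}(b) and the estimates noted after it give
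\begin{equation}\label{eq:Aj}
|A_j(s)|_v\leq\theta_v^{\,j}\max\{1,|d_M|_v^{-1}\}\qquad(0\leq j<M)
\end{equation}
at every place $v$. Here $\log d_M\ll M$ and, for a suitable constant $c\geq1$,
\[\theta_v=\epsilon_v^c\,\max\{1,|\xi|_v\}^c\,\max\{1,|q(\xi)|_v^{-1}\}\,\max_l|b_l(s)|_v.\]
Note that $\theta_v\geq\max\{1,|\xi|_v\}$ and $\sum'_v\log\theta_v\ll H$.

\textbf{Step 2: The auxiliary polynomial.} Let $m=m(\delta)$ be the dimension of the degree $\delta$ part of $\Q[\bu]/I$, and let $E_1,\ldots,E_m$ be monomials that form a basis of it. The ring $L[\bu]/(I)$ is a domain in which $R\neq0$. So the degree $\delta$ part of $L[\bu]/(I,R)$ has dimension $m'=m(\delta)-m(\delta-2)$. The Hilbert function $m(\delta)$ is positive, and for large $\delta$ it is a polynomial of degree less than $\kappa$. Hence
\begin{equation}\label{eq:hilbert}
m\ll\delta^{\kappa-1},\qquad\frac{m'}{m-m'}\ll\frac1\delta.
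\end{equation}

We look for a non-zero polynomial
\[P(x,\bu)=\sum_{0\leq a<M}\ \sum_{i=1}^mp_{a,i}\,x^aE_i(\bu),\qquad p_{a,i}\in L,\]
such that the coefficients of $1,t,\ldots,t^{M-1}$ in $P(\xi+t,\Phi(t)\bu)$ lie in the ideal $(I,R)$. This amounts to $m'M$ linear equations in $mM$ unknowns.

To bound their height, consider the coefficient of $t^j$ times a monomial in $\bu$ in $(\xi+t)^aE_i(\Phi(t)\bu)$, where $j<M$. It is a sum of at most $2^M(\mu M)^\delta$ terms. Each term is the product of a power $\xi^{a'}$, with $a'<M$, and of one entry from each of $A_{j_1}(s),\ldots,A_{j_\delta}(s)$, with $j_1+\cdots+j_\delta<M$. By \eqref{eq:Aj}, the tuple of all these coefficients has height at most
\[2M\wsum_v\log\theta_v+\delta\log d_M+\log\bigl(2^M(\mu M)^\delta\bigr)\ll M(H+\delta).\]
Reduction modulo $(I,R)$ in degree $\delta$ is a linear map that does not depend on $M$, so it adds $o(M)$ to the height. Theorem \ref{thm:siegel} and \eqref{eq:hilbert} now give a solution $p=(p_{a,i})\neq0$ with
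\begin{equation}\label{eq:P}
\wsum_v\log|p|_v\leq O\bigl(M(H/\delta+1)\bigr)+o(M).
\end{equation}

\textbf{Step 3: The product formula.} Put $F(x)=P(x,G(x))\in L[[x]]$. By Proposition \ref{prop:trivial}, the $em$ series $b_lE_i(G)$ are linearly independent over $\Qb(x)$. Their $K(x)$-span is the $K(S)$-span of all monomials of degree $\delta$ in the entries of $G$, so it is stable under $d/dx$. Hence $F\neq0$, and by Theorem \ref{thm:classical}(a) its first non-zero term $\beta x^\nu$ satisfies
\begin{equation}\label{eq:nu}
\nu\leq emM+o(M).
\end{equation}

For $v\in\cP$, both $I$ and $R$ vanish at $G(\xi)$. By \eqref{eq:taylor} and the choice of $P$, the function $F$ on $\Delta_v$ then vanishes at $\xi$ to order at least $M$. Jensen's inequality, which holds at finite and infinite places alike, gives
\[\log|\beta|_v\leq\log\sup_{\Delta_v}|F|_v+\nu\log(1/\rho_v)-M\lambda_v(s)\qquad(v\in\cP).\]
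At every other place, Cauchy's inequality gives the same bound without the last term. By \eqref{eq:bounds}, $\sup_{\Delta_v}|F|_v$ is at most $c_v^\delta|p|_v$ if $v$ is finite, and at most $mMc_v^\delta|p|_v$ if $v$ is infinite. We sum over all $v$ and use the product formula for $\beta$, together with \eqref{eq:P} and \eqref{eq:nu}. The result is
\[M\wsum_{v\in\cP}\lambda_v(s)\leq O\bigl(M(H/\delta+m)\bigr)+o(M).\]
Divide by $M$ and let $M\to\infty$. By \eqref{eq:hilbert} we get $\sum'_{v\in\cP}\lambda_v(s)\ll H/\delta+\delta^{\kappa-1}$. It remains to take $\delta=1+\lceil H^{1/\kappa}\rceil$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
We may ignore the finitely many points excluded in Proposition \ref{prop:onerelation}. Let $L$ be the field of Lemma \ref{lem:field}, so that $[L:\Q]\ll[K(s):K]$.

By Proposition \ref{prop:finite}, the relation $R_{(0,1)}$ holds at all finite places at which $s$ is close to $s_0$. By Proposition \ref{prop:infinite}, some $R_a$ holds at each infinite place at which $s$ is close to $s_0$. Thus at most $[L:\Q]+1$ relations account for all places with $\lambda_v(s)\neq0$. By Lemma \ref{lem:nontrivial}, Proposition \ref{prop:onerelation} applies to each of them. With Lemma \ref{lem:weil} we obtain
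\[H\ll1+\wsum_v\lambda_v(s)\ll[L:\Q]\,H^{1-1/\kappa}.\]
Hence $\hgt(s)\ll H\ll[L:\Q]^\kappa\ll[K(s):K]^{3\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s\in\Sigma$. By hypothesis, every element of $D_s$ is induced by an algebraic cycle. If some element is not self-adjoint, then it is not a scalar, and Theorem \ref{thm:cycles} applies to it.

Suppose instead that all elements of $D_s$ are self-adjoint. The adjoint is a positive anti-involution, so $D_s$ is a product of totally real fields. No $D_i$ is then of type IV, and condition (a) of Definition \ref{def:sigma} holds for some $i$. Since $h\leq\mu$, this forces $D_s\neq\Q$. The simultaneous eigenspaces of $D_s$ in $\V_s\otimes\C$ are mutually orthogonal, so they are symplectic and have even dimension. Those contained in $V_i\otimes\C$ have dimension $\dim_\Q V_i/[F_i:\Q]<h$. Therefore $h\geq3$, and Theorem \ref{thm:cycles} applies to any element of $D_s\setminus\Q$.
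\end{proof}

\end{document}
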